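\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{A sharp isodiametric inequality for the curl operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the ball is the unique minimizer of each of the first eight positive curl eigenvalues among all smoothly bounded domains in $\mathbb R^3$ of given diameter, whatever their topology. The same is true for five further eigenvalues, but not for the sixteenth. The proof rests on an identity which writes energy minus a multiple of helicity as a sum of squares. This identity also gives the optimal bound for the helicity of a divergence free field in terms of its energy and the diameter of its support. At fixed volume, we show that the ball is a strict local minimizer of the third, eighth, fifteenth and twenty-seventh eigenvalues.
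\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the eigenvalue problem
\begin{align*}
    \curl u=\lambda u \ \text{ in } D, \qquad u\cdot\nu=0 \ \text{ on } \partial D,
\end{align*}
where $D\subset\mathbb R^3$ is a smoothly bounded domain with outer unit normal $\nu$. Its solutions are steady Euler flows as well as force-free magnetic fields. Under suitable conditions on the circulations of $u$, the lowest positive eigenvalue is the least energy that a field of unit helicity can have in $D$, and its eigenfields model the relaxed states of a plasma \cite{Woltjer}.

Which domains of a given size make the eigenvalues smallest? With size measured by volume, the question goes back to Cantarella, DeTurck, Gluck and Teytel \cite{CDGT}. They found that the ball is not optimal for the first eigenvalue and proposed a singular, apple-shaped optimizer. Many smooth candidates have since been excluded (\cite{EP}, \cite{Gerner1}, \cite{Gerner3}, \cite{PW}). Optimizers exist among convex domains \cite{EGP} and under a uniform ball condition \cite{Gerner2}, but they have not been identified. Greilhuber and Kepplinger \cite{GK} derived necessary conditions for local extrema of all eigenvalues, and pointed out that no extremal domain was known for any of them.

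Here we solve the problem for the first eigenvalue, and for twelve higher ones, when size is measured by diameter. We also exhibit local minimizers at fixed volume.

\subsection{The setup}
Let $L^2_\partial(D)$ be the space of fields in $L^2(D,\mathbb C^3)$ which are divergence free and tangent to $\partial D$. Equivalently, their extension by zero is divergence free on $\mathbb R^3$. The \emph{helicity} of a compactly supported, divergence free field $v\in L^2(\mathbb R^3,\mathbb C^3)$ is the real number
\begin{align*}
    \mathcal H(v)=(\BS v,v)_{L^2},\qquad \BS v(x)=\frac1{4\pi}\int\frac{v(y)\times(x-y)}{|x-y|^3}\,dy .
\end{align*}

We identify vector fields with $1$-forms. If $u$ and $\curl u$ lie in $L^2_\partial(D)$, then $u$ restricts to a closed form on $\partial D$, with class $[u]\in H^1_{dR}(\partial D,\mathbb C)$. Requiring $[u]$ to lie in a Lagrangian subspace $L$ defines a self-adjoint operator $\curl_L$ on $L^2_\partial(D)$ with compact resolvent (\cite{HKT}, \cite[Section 2]{GK}). We write $\lambda^L_k(D)$ and $\lambda^L_{-k}(D)$ for its $k^{th}$ positive and negative eigenvalue, counted with multiplicity. We omit $L$ when $\partial D$ is a sphere.

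The Mayer--Vietoris sequence gives a splitting
\begin{align*}
    H^1_{dR}(\partial D,\mathbb C)=L_\Sigma\oplus L_A
\end{align*}
into the classes which extend to $D$ and those which extend to its complement. These are the two standard Lagrangians. The first gives the zero-flux condition of Yoshida and Giga \cite{YG}, and the second gives the Amp\`erian condition of the helicity problem in \cite{CDGT}. To treat all Lagrangians at once, consider the Hermitian form
\begin{align*}
    q(\sigma+\alpha)=-\re\int_{\partial D}\sigma\wedge\bar\alpha,\qquad \sigma\in L_\Sigma,\ \alpha\in L_A .
\end{align*}
Let $n_+(L)$ and $n_-(L)$ be the positive and negative index of $q|_L$. Both vanish for $L_\Sigma$ and for $L_A$.

Let $B$ be the unit ball. Denote by $\psi_l$ the spherical Bessel function of order $l$, by $\tau_{l,i}$ its $i^{th}$ positive zero, and put $\tau_l=\tau_{l,1}$. The curl eigenvalues of $B$ are the numbers $\pm\tau_{l,i}$ with $l,i\geq1$, each of multiplicity $2l+1$ \cite{CDGTball}. The first positive ones are as follows.
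\begin{center}
\medskip
\begin{tabular}{c|ccccc}
$k$ & $1$--$3$ & $4$--$8$ & $9$--$15$ & $16$--$18$ & $19$--$27$\\ \hline
$\lambda_k(B)$ & $\tau_1$ & $\tau_2$ & $\tau_3$ & $\tau_{1,2}$ & $\tau_4$\\
$\approx$ & $4.4934$ & $5.7635$ & $6.9879$ & $7.7253$ & $8.1826$
\end{tabular}
\medskip
\end{center}

\subsection{Statement of results}
Our main result requires no assumption on the topology, convexity or symmetry of the domain.

\begin{theorem}\label{thm:main}
Let $k\in\{1,\dots,8\}\cup\{12,\dots,15\}\cup\{27\}$. For every smoothly bounded domain $D\subset\mathbb R^3$, with zero-flux or Amp\`erian boundary conditions,
\begin{align*}
    |\lambda^L_{\pm k}(D)|\,\diam D\ \geq\ \lambda_k(B)\,\diam B ,
\end{align*}
and equality holds if and only if $D$ is a ball. For an arbitrary Lagrangian $L$, the same is true with $\lambda^L_{\pm k}$ replaced by $\lambda^L_{\pm(k+n_\pm(L))}$.
\end{theorem}

The shift in the index cannot be omitted, see Remark \ref{rem:shift}. Theorem \ref{thm:main} is deduced from a family of sharp helicity inequalities.

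\begin{theorem}\label{thm:helicity}
Let $n\geq1$, and let $v\in L^2(\mathbb R^3,\mathbb C^3)$ be nonzero, compactly supported and divergence free. Suppose that $\int x^\beta v\,dx=0$ for all multi-indices with $|\beta|<n$, which is automatic if $n=1$. Then
\begin{align}\label{eq:helicity}
    |\mathcal H(v)|\leq\frac{\diam(\supp v)}{2\tau_n}\,\|v\|_{L^2}^2 .
\end{align}
The constant is optimal for every $n$. If equality holds, then $\supp v$ is a ball. If moreover $n=1$, then $v$ is an eigenfield of this ball for $\lambda_1$ or $\lambda_{-1}$.
\end{theorem}

For $k=1$ we obtain $\lambda_1^L\diam D\geq2\tau_1\approx8.987$. The corresponding statement for the first Dirichlet eigenvalue follows from the Faber--Krahn inequality. That route is closed for curl, since the ball is not optimal at fixed volume. Bounds for helicity in terms of volume go back to \cite{CDG}. Even the sharp curl--Sobolev inequality of Wang and Zhang \cite{WZ}, combined with the inequalities of H\"older and Bieberbach, gives only the constant $(96\pi)^{1/3}\approx6.71$. Enclosing $D$ in a ball by Jung's theorem gives $\sqrt{8/3}\,\tau_1\approx7.34$.

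Some restriction on $k$ in Theorem \ref{thm:main} is necessary.

\begin{theorem}\label{thm:sixteen}
There are smooth convex domains $D$ of diameter $2$, arbitrarily $C^\infty$-close to $B$, with $\lambda_k(D)<\lambda_k(B)$ for $k=16,17,18$.
\end{theorem}

A similar dependence on the index was found by Bogosel, Henrot and Lucardesi \cite{BHL} for the planar Dirichlet Laplacian at fixed diameter, by second variation and numerical methods.

Our last result concerns the volume constraint in the setting of \cite{GK}, where domains vary by $C^\infty$-small deformations. To our knowledge, it gives the first examples of local extrema in that setting. For $f\in C^\infty(S^2)$, write $D_f=\{r\omega:\omega\in S^2,\ 0\leq r<1+f(\omega)\}$.

\begin{theorem}\label{thm:volume}
Let $1\leq k\leq27$. The ball is a local minimizer of $|D|^{1/3}\lambda_k(D)$ if and only if $k\in\{3,8,15,27\}$. For these four indices there are $c,\delta>0$ such that
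\begin{align*}
    \lambda_k(D_f)\geq\lambda_k(B)+c\,\|f\|^2_{H^{1/2}(S^2)}
\end{align*}
whenever $\|f\|_{C^2}\leq\delta$ and $D_f$ has the same volume and barycenter as $B$.
\end{theorem}

For the Dirichlet Laplacian, questions of this type are studied in \cite{Berger} and \cite{DZ}. We do not solve the global problem at fixed volume. Nor do we decide whether the ball is optimal at fixed diameter for the indices not covered above, the first of which are $9$, $10$ and $11$.

To prove Theorem \ref{thm:helicity}, we integrate $v$ over parallel planes and expand the result in Legendre polynomials. The center of the expansion is allowed to depend on the direction of the planes, so that only the widths of the support matter. Energy becomes a diagonal form and helicity a tridiagonal one, and the Bessel recurrence turns the relevant combination into a sum of squares. In the case of equality, a divisibility argument shows that all the centers come from a single point.

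The tools have a history. The Radon transform was applied to force-free fields by MacLeod \cite{MacLeod}. Expansions in ridge polynomials on a fixed ball are classical in tomography \cite{LS}, and the description of Bessel zeros by tridiagonal matrices appears in \cite{GZ}. Related scalar extremal problems for bandlimited functions are treated in \cite{GIT} and \cite{Carneiro}. Theorems \ref{thm:sixteen} and \ref{thm:volume} come from differentiating the Hadamard rule of \cite{GK}. Peralta-Salas and Wan \cite{PW} did this for a simple eigenvalue, whereas we need it for the multiple eigenvalues of the ball.

\subsection{Organization of this paper}
Section \ref{sec:prelim} relates the spectrum of $\curl_L$ to helicity and collects facts about the ball. The sum of squares identity is derived in Section \ref{sec:squares}, and Theorems \ref{thm:main} and \ref{thm:helicity} are proven in Section \ref{sec:diameter}. In Section \ref{sec:second} we compute the second variation at the ball and prove Theorem \ref{thm:sixteen}. Section \ref{sec:volume} contains the proof of Theorem \ref{thm:volume}.

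\section{Preliminary observations}\label{sec:prelim}

Norms and inner products without a subscript are those of $L^2$, and $\langle a,b\rangle=a\cdot\bar b$ is the Hermitian product of $\mathbb C^3$.

\subsection{Helicity and Lagrangian boundary conditions}

\begin{lemma}\label{lem:subspace}
Let $k\geq1$ and $\lambda=\lambda^L_{\pm(k+n_\pm(L))}(D)$. There is a $k$-dimensional subspace of $L^2_\partial(D)$ on which $\|v\|^2\leq\lambda\,\mathcal H(v)$.
\end{lemma}

\begin{proof}
Let $w$ be a finite linear combination of eigenfields, and put $v=\curl w$. Then $w$ is smooth up to the boundary, $\BS v\in H^1_{loc}(\mathbb R^3)$, and $\curl\BS v=v$ on $\mathbb R^3$. Thus $w-\BS v$ is closed in $D$ and $\BS v$ is closed outside of $D$. The components of $[w]$ in $L_\Sigma\oplus L_A$ are therefore $\sigma=[w-\BS v]$ and $\alpha=[\BS v]$. By Stokes' theorem,
\begin{align}\label{eq:boundary}
    (w,v)-\mathcal H(v)=\int_D(w-\BS v)\wedge d\bar w=-\int_{\partial D}\sigma\wedge(\bar\sigma+\bar\alpha)=q([w]).
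\end{align}
In the last step we used that $L_\Sigma$ is Lagrangian and that the left hand side is real.

Consider the upper sign. On the span of the first $k+n_+(L)$ positive eigenfields, curl is injective and $\|v\|^2\leq\lambda(w,v)$. The form $q$ is nonpositive on a subspace of $L$ of codimension $n_+(L)$. Hence the span contains a $k$-dimensional subspace on which $(w,v)\leq\mathcal H(v)$, and its image under curl has the required property. The lower sign is treated in the same way.
\end{proof}

\subsection{Moments of divergence free fields}
For a compactly supported field $v$ and $\xi\in\mathbb R^3$, set
\begin{align*}
    \mu_j(\xi)=\int(x\cdot\xi)^j\,v(x)\,dx .
\end{align*}
The moment hypothesis of Theorem \ref{thm:helicity} says that $\mu_0=\dots=\mu_{n-1}=0$.

\begin{lemma}\label{lem:count}
On compactly supported, divergence free fields, this hypothesis amounts to at most $N_n=\sum_{j=0}^{n-1}j(j+2)$ linear conditions. In particular, $N_1=0$, $N_2=3$, $N_3=11$ and $N_4=26$.
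\end{lemma}

\begin{proof}
The components of $\mu_j$ are homogeneous polynomials of degree $j$. Testing $\dv v=0$ against $(x\cdot\xi)^{j+1}$ gives $\xi\cdot\mu_j(\xi)=0$. The map $\mu\mapsto\xi\cdot\mu$ is onto the homogeneous polynomials of degree $j+1$, so its kernel has dimension $3\binom{j+2}2-\binom{j+3}2=j(j+2)$.
\end{proof}

\subsection{Bessel functions and the eigenfields of the ball}\label{subsec:ball}
We use the following classical facts \cite[Sections 3.2, 15.22, 15.41]{Watson}. The function $\psi_j$ is positive on $(0,\tau_j)$, each zero $\tau_{j,i}$ is strictly increasing in $j$, and
\begin{align}
    (2j+1)\psi_j(s)&=s\,\big(\psi_{j-1}(s)+\psi_{j+1}(s)\big),\label{eq:rec}\\
    \frac{(s\psi_j(s))'}{\psi_j(s)}&=j+1-\frac{s\psi_{j+1}(s)}{\psi_j(s)}=j+1-\sum_{i\geq1}\frac{2s^2}{\tau_{j,i}^2-s^2}.\label{eq:log}
\end{align}

Let $\mathcal Y_l$ be the space of real spherical harmonics of degree $l$, and let $\lambda$ be a positive zero of $\psi_l$. By \cite{CDGTball}, the eigenspace $V$ of $\lambda$ on $B$ is spanned by the fields
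\begin{align*}
    \curl\curl(\chi x)+\lambda\curl(\chi x),\qquad \chi(r\omega)=\psi_l(\lambda r)Y(\omega),\quad Y\in\mathcal Y_l .
\end{align*}
On $S^2$ this field equals $\lambda\psi_l'(\lambda)\nabla_SY$, where the subscript $S$ marks operators on the sphere. In particular, $V$ is the irreducible representation of $SO(3)$ of degree $l$.

\section{A sum of squares identity}\label{sec:squares}

Throughout this section, $v\in L^2(\mathbb R^3,\mathbb C^3)$ is nonzero and divergence free, with $\diam(\supp v)\leq2$. Define
\begin{align*}
    c(\xi)=\frac12\Big(\max_{x\in\supp v}x\cdot\xi+\min_{x\in\supp v}x\cdot\xi\Big).
\end{align*}
This function is continuous and homogeneous of degree one, and
\begin{align}\label{eq:slab}
    |x\cdot\omega-c(\omega)|\leq1\qquad\text{for all }x\in\supp v,\ \omega\in S^2 .
\end{align}
With $P_j$ the Legendre polynomials, put
\begin{align*}
    Z_j(\omega)=\int P_j'\big(x\cdot\omega-c(\omega)\big)\,v(x)\,dx,\qquad j\geq0 .
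\end{align*}
Each $Z_j$ is a continuous field on $S^2$, and it is tangent to $S^2$ because $\dv v=0$. We write $J=\omega\times{}$. On tangent vectors, $J$ is a skew-adjoint isometry with $J^2=-1$.

\begin{lemma}\label{lem:tridiagonal}
With norms and inner products on the right taken in $L^2(S^2)$,
\begin{align*}
    16\pi^2\|v\|^2=\sum_{j\geq1}(2j+1)\|Z_j\|^2,\qquad 16\pi^2\mathcal H(v)=-2\sum_{j\geq1}\re\,(JZ_j,Z_{j+1}).
\end{align*}
\end{lemma}

\begin{proof}
Let $g_\omega(t)$ be the integral of $v$ over the plane $x\cdot\omega=c(\omega)+t$. Its Fourier transform in $t$ is $s\mapsto e^{isc(\omega)}\hat v(s\omega)$. The Fourier transform of $\BS v$ is $i|\xi|^{-2}\xi\times\hat v(\xi)$. We apply Plancherel's theorem on $\mathbb R^3$, write $\int_{\mathbb R^3}d\xi=\frac12\int_{S^2}\int_{\mathbb R}s^2\,ds\,d\omega$, and then apply Plancherel's theorem on $\mathbb R$. This shows that $g_\omega\in H^1(\mathbb R)$ for almost every $\omega$, and that
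\begin{align*}
    8\pi^2\|v\|^2=\int_{S^2}\!\int_{\mathbb R}|g_\omega'|^2\,dt\,d\omega,\qquad
    8\pi^2\mathcal H(v)=\int_{S^2}\!\int_{\mathbb R}\langle Jg_\omega',g_\omega\rangle\,dt\,d\omega .
\end{align*}

Fix such an $\omega$ and write $g=g_\omega$. By \eqref{eq:slab}, $g$ vanishes outside $(-1,1)$, so $Z_j=\int_{-1}^1P_j'g=-\int_{-1}^1P_jg'$. We have $Z_0=0$, and $(2j+1)\int_{-1}^tP_j=P_{j+1}(t)-P_{j-1}(t)$ for $j\geq1$. Hence, on $(-1,1)$,
\begin{align*}
    g'=-\frac12\sum_{j\geq1}(2j+1)Z_jP_j,\qquad g=-\frac12\sum_{j\geq1}Z_j\,(P_{j+1}-P_{j-1}).
\end{align*}
The first expansion gives $\int|g'|^2=\frac12\sum_j(2j+1)|Z_j|^2$. The second gives
\begin{align*}
    \int\langle Jg',g\rangle=\frac12\sum_{j\geq1}\langle J(Z_{j+1}-Z_{j-1}),Z_j\rangle=-\sum_{j\geq1}\re\langle JZ_j,Z_{j+1}\rangle .
\end{align*}
The last series is dominated by $\sum_j|Z_j|^2$, so we may integrate over $S^2$ term by term.
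\end{proof}

\begin{proposition}\label{prop:squares}
Suppose that $\mu_0=\dots=\mu_{n-1}=0$. Put $p_j=\psi_j(\tau_n)$, which is positive for $j>n$. Then
\begin{align}\label{eq:squares}
    \|v\|^2\mp\tau_n\mathcal H(v)=\frac{\tau_n}{16\pi^2}\sum_{j>n}p_jp_{j+1}\left\|\frac{Z_{j+1}}{p_{j+1}}\pm\frac{JZ_j}{p_j}\right\|^2 .
\end{align}
\end{proposition}

\begin{proof}
Since $P_j'$ has degree $j-1$, the hypothesis gives $Z_j=0$ for $j\leq n$. By \eqref{eq:rec} and $p_n=0$,
\begin{align*}
    \sum_{j>n}(2j+1)\|Z_j\|^2&=\tau_n\sum_{j>n}\frac{p_{j-1}+p_{j+1}}{p_j}\|Z_j\|^2\\
    &=\tau_n\sum_{j>n}\Big(\frac{p_j}{p_{j+1}}\|Z_{j+1}\|^2+\frac{p_{j+1}}{p_j}\|JZ_j\|^2\Big).
\end{align*}
All terms are nonnegative, so the rearrangement is legitimate. By Lemma \ref{lem:tridiagonal}, the helicity supplies exactly the cross terms of \eqref{eq:squares}.
\end{proof}

\section{Optimality of the ball at fixed diameter}\label{sec:diameter}

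Proposition \ref{prop:squares} uses nothing about the function $c$ beyond \eqref{eq:slab}. The next lemma shows that equality forces it to be linear.

\begin{lemma}\label{lem:center}
In the setting of Proposition \ref{prop:squares}, suppose that $\|v\|^2=\tau_n|\mathcal H(v)|$. Then $c(\xi)=x_0\cdot\xi$ for some $x_0\in\mathbb R^3$.
\end{lemma}

\begin{proof}
Write $a=\mu_n$. As the lower moments vanish, $Z_{n+1}$ is a constant multiple of $a|_{S^2}$. For one choice of sign, every square in \eqref{eq:squares} vanishes. Thus $Z_{n+1+i}$ is a constant multiple of $J^ia$ for every $i\geq0$. In particular $a\neq0$, since otherwise $v=0$ by Lemma \ref{lem:tridiagonal}.

The monomial $t^{n+i}$ is a linear combination of $P'_{n+i+1},P'_{n+i-1},\dots$, and $J^2=-1$ on tangent vectors. Hence there are constants $b_i$, with $b_0=1$, such that
\begin{align*}
    \int\big(x\cdot\xi-c(\xi)\big)^{n+i}v(x)\,dx=b_i\,J_\xi^i\,a(\xi),\qquad J_\xi=\xi\times{} .
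\end{align*}
This holds for $|\xi|=1$, and by homogeneity for all $\xi$. The corresponding integrals of order less than $n$ vanish. The binomial theorem now gives
\begin{align*}
    \mu_{n+m}=\binom{n+m}{n}c^ma+\sum_{i=1}^m\binom{n+m}{n+i}\,b_i\,J_\xi^i\big(c^{m-i}a\big).
\end{align*}
Both $\mu_{n+m}$ and $J_\xi$ are polynomial in $\xi$. By induction, $c^ma$ is a polynomial field for every $m\geq0$.

Let $a_1$ be a nonzero component of $a$. Away from the zeros of $a_1$, the function $c$ is rational, say $c=F/G$ with coprime polynomials $F$ and $G$. Then $G^m$ divides $a_1$ for every $m$, so $G$ is constant. By continuity, $c$ is a polynomial. Being real and homogeneous of degree one, it is a real linear form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:helicity}]
By scaling, we may assume $\diam(\supp v)=2$. Then \eqref{eq:helicity} follows from Proposition \ref{prop:squares}.

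For optimality, let $v$ be an eigenfield of $B$ for $\tau_n$. Then $\|v\|^2=\tau_n\mathcal H(v)$ by \eqref{eq:boundary}. Among polynomial fields of degree less than $n$, the representation of $SO(3)$ of degree $n$ occurs only once, on the fields $\nabla(r^nY)$ with $Y\in\mathcal Y_n$. Since $v$ is orthogonal to gradients, Schur's lemma shows that it satisfies the moment hypothesis.

Now suppose that equality holds for some $v$, so that $\|v\|^2=\lambda\mathcal H(v)$ with $\lambda=\pm\tau_n$. By Lemma \ref{lem:center} and \eqref{eq:slab}, after a translation we have $v\in L^2_\partial(B)$. The Hermitian form $\|\cdot\|^2-\lambda\mathcal H$ is nonnegative on the subspace of $L^2_\partial(B)$ cut out by the moment conditions, and it vanishes at $v$. Hence there is a polynomial field $\Pi$ of degree less than $n$ such that
\begin{align*}
    (v-\lambda\BS v-\Pi,w)=0\qquad\text{for all }w\in L^2_\partial(B).
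\end{align*}
Taking for $w$ the curl of a test field, we find $\curl v-\lambda v=\curl\Pi$ in $B$. As $\dv v=0$, it follows that $(\Delta+\lambda^2)v$ is a polynomial, so $v$ is real analytic in $B$. Since $v\neq0$, its support is all of $\bar B$. If $n=1$, then $\Pi$ is constant and $v$ is an eigenfield.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Normalize $\diam D=2$. Comparing the table in the introduction with Lemma \ref{lem:count}, we see that for each of the listed indices there is $n\in\{1,2,3,4\}$ with
\begin{align*}
    \lambda_k(B)=\tau_n\qquad\text{and}\qquad k>N_n .
\end{align*}
Let $\lambda=\lambda^L_{\pm(k+n_\pm(L))}(D)$. By Lemmas \ref{lem:subspace} and \ref{lem:count}, there is a nonzero $v\in L^2_\partial(D)$ with $\mu_0=\dots=\mu_{n-1}=0$ and $\|v\|^2\leq\lambda\mathcal H(v)$. Theorem \ref{thm:helicity} yields
\begin{align*}
    \|v\|^2\leq|\lambda|\,|\mathcal H(v)|\leq\frac{|\lambda|\diam(\supp v)}{2\tau_n}\|v\|^2\leq\frac{|\lambda|}{\tau_n}\|v\|^2 ,
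\end{align*}
so $|\lambda|\geq\tau_n$. If $|\lambda|=\tau_n$, then equality holds throughout, and $\supp v\subseteq\bar D$ is a closed ball of diameter $2$. No strictly larger set has diameter $2$, so $D$ is a ball. Conversely, balls give equality, since their only Lagrangian is $\{0\}$.
\end{proof}

\begin{remark}\label{rem:shift}
Let $D$ be a solid torus. Choose real classes $\sigma\in L_\Sigma$ and $\alpha\in L_A$ with $q(\sigma+\alpha)>0$, and let $L_t$ be spanned by $\sigma+t\alpha$. For $t>0$ we have $n_+(L_t)=1$ and $n_-(L_t)=0$. The operator $\curl_{L_t}$ has a kernel precisely when $t=0$. By \cite[Lemma 3.1]{GK}, one of its eigenvalues tends to zero as $t\downarrow0$, and by Theorem \ref{thm:main} this eigenvalue is positive. Thus no positive lower bound for $\lambda_1^L(D)$ holds for all $L$.
\end{remark}

\section{The second variation at the ball}\label{sec:second}

Let $\lambda$ be one of the five eigenvalues in the table, with $\psi_l(\lambda)=0$ and eigenspace $V$. For $m\geq1$ with $m\neq l$ we have $\psi_m(\lambda)\neq0$, and we set
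\begin{align*}
    d_m=\frac{(s\psi_m(s))'}{\psi_m(s)}\Big|_{s=\lambda}.
\end{align*}
Whenever the terms are defined, \eqref{eq:rec} and \eqref{eq:log} give
\begin{align}\label{eq:d}
    d_{l-1}=l,\qquad d_{l+1}=-(l+1),\qquad (m+1-d_m)(m+1+d_{m+1})=\lambda^2 .
\end{align}
Define $w_{j,m}$ by $P_jP_l=\sum_mw_{j,m}P_m$, so that $\sum_mw_{j,m}=1$. By Adams' formula \cite[Chapter XV]{WW}, $w_{j,m}$ vanishes unless $|j-l|\leq m\leq j+l$ and $j+l+m=2s$ is even. In that case
\begin{align}\label{eq:adams}
    w_{j,m}=\frac{2m+1}{2s+1}\cdot\frac{C_{s-j}C_{s-l}C_{s-m}}{C_s},\qquad C_i=\binom{2i}i .
\end{align}

We write $f_j$ for the component of a function $f$ in $\mathcal Y_j$. Call a degree $j$ \emph{nonsplitting} if it is odd or larger than $2l$. For such $j$ we have $w_{j,l}=0$, and we put
\begin{align}\label{eq:gamma}
    \gamma_j=\sum_{m\geq1,\ m\neq l}w_{j,m}\,\frac{\big(j(j+1)-l(l+1)-m(m+1)\big)^2}{4\,l(l+1)\,m(m+1)}\,d_m .
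\end{align}

For a domain $D$ close to $B$, let $\Lambda(D)$ be the mean of $\log(\lambda'/\lambda)$ over the $2l+1$ eigenvalues $\lambda'$ of $D$ near $\lambda$. We shall use the Hadamard rule \cite[Theorem 4.1]{GK}. It states that if the boundary moves with velocity $X$, then a smooth branch of eigenvalues $\lambda(t)$ with normalized eigenfields $u(t)$ satisfies
\begin{align}\label{eq:hadamard}
    \frac{d}{dt}\log\lambda(t)=-\int_{\partial D_t}(X\cdot\nu)\,|u(t)|^2 .
\end{align}

\begin{proposition}\label{prop:second}
Let $X$ be a smooth vector field on $\bar B$, and let $D_t=(\mathrm{id}+tX)(B)$ have radial function $r_t=1+tf+t^2e+O(t^3)$. If $f$ has components of nonsplitting degrees only, then
\begin{align*}
    \Lambda(D_t)=\frac{t^2}{4\pi}\Big(-\int_{S^2}e+\sum_j\gamma_j\|f_j\|^2\Big)+O(t^3).
\end{align*}
\end{proposition}

\begin{proof}
By \cite[Corollary 3.2]{GK}, there are analytic branches of eigenvalues $\lambda_a(t)$ and orthonormal eigenfields $u_a(t)$, $a=1,\dots,2l+1$, with $\lambda_a(0)=\lambda$. We may take the fields to be real. Their pullbacks to $B$ are analytic in $t$ in every Sobolev space. Indeed, by the div--curl estimate, the inverse of the pulled back curl operator is an analytic family which gains one derivative, and we can iterate the eigenvalue equation.

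Write $u_a=u_a(0)$. Applying \eqref{eq:hadamard} to dilations shows that restriction to $S^2$ is an isometry on $V$. By Subsection \ref{subsec:ball}, we therefore have
\begin{align*}
    u_a=\frac{\nabla_SY_a}{\sqrt{l(l+1)}}\quad\text{on }S^2
\end{align*}
for an orthonormal basis $(Y_a)$ of $\mathcal Y_l$. The density $\rho_t=\sum_a|u_a(t)|^2$ thus satisfies $\rho_0=\frac{2l+1}{4\pi}$ on $S^2$. The functions $u_a\cdot u_b$ on $S^2$ only contain even degrees up to $2l$, so
\begin{align}\label{eq:nosplit}
    \int_{S^2}f\,u_a\cdot u_b=0\qquad\text{for all }a,b.
\end{align}
In particular $\dot\lambda_a(0)=0$.

Summing \eqref{eq:hadamard} over the branches gives
\begin{align*}
    (2l+1)\frac d{dt}\Lambda(D_t)=-\int_{S^2}\dot r_t\,r_t^2\,\rho_t(r_t\omega)\,d\omega .
\end{align*}
An eigenfield satisfies $\nabla|u|^2=2(u\cdot\nabla)u$, and tangency then gives $\partial_r\rho_0=-2\rho_0$ on $S^2$. When we differentiate once more, the terms in $f^2$ cancel, and we obtain
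\begin{align}\label{eq:second}
    \frac12\frac{d^2}{dt^2}\Big|_{t=0}\Lambda(D_t)=-\frac1{4\pi}\int_{S^2}e-\frac1{2l+1}\sum_a\int_{S^2}f\,u_a\cdot\dot u_a .
\end{align}

Here $\dot u_a$ is the derivative at a fixed point of space, and it solves $\curl\dot u_a=\lambda\dot u_a$ in $B$. Differentiating the tangency condition and using $\dv u_a=0$, we find that its normal component on $S^2$ is
\begin{align*}
    \phi_a=\dv_S(fu_a).
\end{align*}
This function has no components of degree $0$ or $l$, the latter by \eqref{eq:nosplit}. Write the tangential part of $\dot u_a$ as $\nabla_Sg_a+\omega\times\nabla_Sh_a$. The normal component of the curl equation gives $\Delta_Sh_a=\lambda\phi_a$.

To find $g_a$, note that $x\cdot\dot u_a$ is annihilated by $\Delta+\lambda^2$. For $m\geq1$ with $m\neq l$, its component of degree $m$ is therefore $(\phi_a)_m\,\psi_m(\lambda r)/\psi_m(\lambda)$. At $r=1$, the equation $\dv\dot u_a=0$ reads $\partial_r(r\,x\cdot\dot u_a)+\Delta_Sg_a=0$. Hence $m(m+1)(g_a)_m=d_m(\phi_a)_m$, and
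\begin{align}\label{eq:pairing}
    -\int_{S^2}f\,u_a\cdot\dot u_a=\sum_{m\neq0,l}\frac{d_m\|(\phi_a)_m\|^2}{m(m+1)}-\lambda\int_{S^2}f\,u_a\cdot\big(\omega\times\nabla_S\Delta_S^{-1}\phi_a\big).
\end{align}

The sum over $a$ of the right hand side is a rotation invariant quadratic form in $f$. By Schur's lemma, it suffices to evaluate it on $f\in\mathcal Y_j$. Then $\phi_a$ has parity $(-1)^{j+l}$, so the last integrand in \eqref{eq:pairing} is odd and its integral vanishes. The identity $2\dv_S(f\nabla_SY)=\Delta_S(fY)-Y\Delta_Sf+f\Delta_SY$ gives
\begin{align*}
    (\phi_a)_m=\frac{j(j+1)-l(l+1)-m(m+1)}{2\sqrt{l(l+1)}}\,(fY_a)_m .
\end{align*}
Finally, the addition theorem and the Funk--Hecke formula give
\begin{align*}
    \sum_a\|(fY_a)_m\|^2&=\frac{(2l+1)(2m+1)}{16\pi^2}\iint f(\omega)f(\omega')\,(P_lP_m)(\omega\cdot\omega')\,d\omega\,d\omega'\\
    &=\frac{2l+1}{4\pi}\,w_{j,m}\|f\|^2 .
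\end{align*}
Inserting these expressions into \eqref{eq:second} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sixteen}]
Take $l=1$ and $\lambda=\tau_{1,2}$. Let $f=x_1x_2x_3$, whose restriction to $S^2$ lies in $\mathcal Y_3$, and let $X=\nabla f-2fx$. On $S^2$ we have $X=f\omega+\nabla_Sf$. For small $t$, the domain $D_t=(\mathrm{id}+tX)(B)$ is thus the convex body with support function $1+tf$. Since $f$ is odd, $D_t$ has constant width $2$, and hence diameter $2$. Its radial function is
\begin{align*}
    r_t=1+tf-\tfrac12t^2|\nabla_Sf|^2+O(t^3),
\end{align*}
so that $-\int e=6\|f\|^2$.

By \eqref{eq:adams}, $w_{3,2}=\frac37$ and $w_{3,4}=\frac47$, whence $\gamma_3=\frac17d_2+\frac5{14}d_4$. From \eqref{eq:d} we obtain
\begin{align*}
    d_2=-2,\qquad d_3=\frac{\lambda^2}5-3,\qquad d_4=-4-\frac{5\lambda^2}{\lambda^2-35}.
\end{align*}
Proposition \ref{prop:second} now gives
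\begin{align*}
    \Lambda(D_t)=\frac{5\,(\lambda^2-60)}{8\pi\,(\lambda^2-35)}\,\|f\|^2\,t^2+O(t^3).
\end{align*}
Since $7.72<\lambda<7.73$, we have $35<\lambda^2<60$. Thus $\Lambda(D_t)<0$ for small $t\neq0$.

The field $X$ is invariant under the rotation group of a regular tetrahedron, which acts irreducibly on $V\cong\mathbb C^3$. It therefore also acts irreducibly on the perturbed spectral subspace, and the eigenvalue remains triple. It follows that $\lambda_{16}(D_t)=\lambda_{17}(D_t)=\lambda_{18}(D_t)<\lambda$.
\end{proof}

\section{Local minima of the eigenvalue functionals}\label{sec:volume}

To pass from one-parameter families to a full neighborhood of the ball, we need a remainder estimate in the style of Fuglede \cite{Fuglede}. We keep the notation of Section \ref{sec:second} and abbreviate $\|f\|_*=\|f\|_{H^{1/2}(S^2)}$. For a real orthonormal basis $(u_a)$ of $V$, let $M(f)$ be the matrix with entries $-\int_{S^2}f\,u_a\cdot u_b$.

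\begin{lemma}\label{lem:uniform}
Let $\|f\|_{C^2}$ be small, and write the eigenvalues of $D_f$ near $\lambda$ as $\lambda(1+s_a)$, in increasing order. Then $s_a$ differs from the $a^{th}$ eigenvalue of $M(f)$ by $O(\|f\|_*^2)$. Moreover,
\begin{align*}
    4\pi\Lambda(D_f)=-\int_{S^2}f+Q(f)+O\big(\|f\|_{C^2}\|f\|_*^2\big),
\end{align*}
where $Q$ is a bounded quadratic form on $H^{1/2}(S^2)$. If $f$ has components of nonsplitting degrees only, then $Q(f)=\sum_j\gamma_j\|f_j\|^2$.
\end{lemma}

\begin{proof}
Let $X$ be the harmonic extension of $f\omega$ to $B$. Then $\|DX\|_{L^\infty}\leq C\|f\|_{C^2}$ and $\|DX\|\leq C\|f\|_*$, and $\Phi=\mathrm{id}+X$ maps $B$ diffeomorphically onto $D_f$. Transporting fields as $2$-forms identifies $L^2_\partial(D_f)$ with $L^2_\partial(B)$. This preserves helicity, which equals $\int w\wedge d\bar w$ for any primitive $w$. The energy becomes $((I+N)v,v)$, where
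\begin{align*}
    N=\frac{D\Phi^TD\Phi}{\det D\Phi}-I .
\end{align*}

Let $K=\curl^{-1}$ on $L^2_\partial(B)$, and let $\tilde N$ be the compression of multiplication by $N$ to this space. The negative index of $I+\tilde N-\lambda(1+s)K$ counts the eigenvalues of $D_f$ in $(0,\lambda(1+s))$, and its nullity is the multiplicity of $\lambda(1+s)$. In particular $|s_a|\leq\|N\|_{L^\infty}$.

Let $P$ be the orthogonal projection onto $V$ and $P'=I-P$. The operator $T=(I-\lambda K)|_{V^\perp}$ is invertible. For $|s|\leq\|N\|_{L^\infty}$, the Schur complement of $I+\tilde N-\lambda(1+s)K$ on $V$ is $A(s)-s$, where
\begin{align*}
    A(s)=P\tilde NP-P\tilde NP'\big(T-s\lambda K+P'\tilde NP'\big)^{-1}P'\tilde NP .
\end{align*}
Comparing indices and nullities shows that $s_a$ is the $a^{th}$ eigenvalue of $A(s_a)$. The fields in $V$ are bounded, so $\tilde NP$ has operator norm at most $C\|N\|$. Up to an error $O(\|N\|_{L^\infty}\|N\|^2)$, the numbers $s_a$ are therefore the eigenvalues of
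\begin{align*}
    A=P\tilde NP-P\tilde NP'T^{-1}P'\tilde NP ,
\end{align*}
and $(2l+1)\Lambda(D_f)=\tr A-\frac12\tr A^2$ up to the same error.

Now expand $N$ pointwise in powers of $DX$. This writes $A$ as the sum of a term linear in $f$, a quadratic term of size $O(\|f\|_*^2)$, and a remainder $O(\|f\|_{C^2}\|f\|_*^2)$. The linear term is $M(f)$, because for real $u\in V$
\begin{align*}
    2\,u\cdot DXu-|u|^2\dv X=\dv\big(2(u\cdot X)u-|u|^2X\big).
\end{align*}
Since $\tr M(f)=-\frac{2l+1}{4\pi}\int f$, both expansions follow. The formula for $Q$ is obtained by applying Proposition \ref{prop:second} to the family $D_{tf}$.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $\lambda=\tau_l$ with $1\leq l\leq4$. There is $c>0$ such that $1+\gamma_j\geq cj$ for every nonsplitting degree $j\geq3$.
\end{lemma}

\begin{proof}
By \eqref{eq:d}, $d_{l+2}=\frac{\lambda^2}{2l+3}-(l+2)$. This is positive, because $\tau_1^2>15$, $\tau_2^2>28$, $\tau_3^2>45$ and $\tau_4^2>66$. By \eqref{eq:log} and the monotonicity of the zeros, $d_{m+1}\geq d_m+1$ for $m>l$. Hence $d_m>m-l-2$ for all $m\geq l+2$.

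The other values of $m$ which can occur in \eqref{eq:gamma} are $l+1$, $l-1$ and, if $l=4$, also $m=1$. We have $d_{l-1}=l>0$. For $l=4$, \eqref{eq:d} gives $d_1=2+\frac{7\lambda^2}{\lambda^2-35}>0$. So the only negative term of \eqref{eq:gamma} is the one with $m=l+1$. It is present only for odd $j\leq2l+1$, and equals $-b_{l,j}w_{j,l+1}$, where
\begin{align*}
    b_{l,j}=\frac{\big(j(j+1)-2(l+1)^2\big)^2}{4\,l(l+1)(l+2)} .
\end{align*}
Recall that $0\leq w_{j,m}\leq1$. Among the ten pairs $(l,j)$ with $j$ odd and $3\leq j\leq2l+1$, five have $b_{l,j}<1$. For the others, \eqref{eq:adams} gives the following values.
\begin{center}
\medskip
\begin{tabular}{c|ccccc}
$(l,j)$ & $(2,5)$ & $(3,3)$ & $(3,7)$ & $(4,3)$ & $(4,9)$\\ \hline
$b_{l,j}$ & $3/2$ & $5/3$ & $12/5$ & $361/120$ & $10/3$\\
$w_{j,l+1}$ & $10/33$ & $18/77$ & $35/143$ & $20/91$ & $882/4199$
\end{tabular}
\medskip
\end{center}
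Each product is less than $1$. Thus $1+\gamma_j>0$ for all nonsplitting $j\geq3$.

For $j>2l+1$, all terms of \eqref{eq:gamma} are nonnegative, and the one with $m=j+l$ is at least $\frac l{l+1}(j-2)\,w_{j,j+l}$. Since $w_{j,j+l}\to4^{-l}C_l>0$ as $j\to\infty$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
The domains of Theorem \ref{thm:sixteen} have volume at most $|B|$, by Bieberbach's isodiametric inequality. Hence the ball is not a local minimizer for $k=16,17,18$. For every other $k\leq27$ we have $\lambda_k(B)=\tau_l$ with $1\leq l\leq4$, and we take $\lambda=\tau_l$.

For $f\in\mathcal Y_j$, integration by parts gives
\begin{align*}
    \int_{S^2}f\,\nabla_SY_a\cdot\nabla_SY_b=\Big(l(l+1)-\frac{j(j+1)}2\Big)\int_{S^2}fY_aY_b .
\end{align*}
For even $j$ and $l\leq4$, the factor in parentheses is nonzero. Moreover, $w_{j,l}>0$ for even $j\leq2l$. By rotation invariance, $M$ is therefore injective on $E=\mathcal Y_2\oplus\mathcal Y_4\oplus\dots\oplus\mathcal Y_{2l}$. Counting dimensions, we see that $M$ maps $E$ isomorphically onto the real symmetric matrices of trace zero.

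Suppose first that $k$ is not the largest index with $\lambda_k(B)=\tau_l$. Choose $f\in E$ such that $M(f)$ has $2l$ negative eigenvalues. By Lemma \ref{lem:uniform}, $\lambda_k(D_{tf})$ decreases to first order in $t>0$, whereas the volume changes only by $O(t^2)$. So the ball is not a local minimizer.

The remaining indices are $k=3,8,15,27$. Let $D_f$ have the volume and barycenter of $B$, and let $\|f\|_{C^2}\leq\delta$. These constraints give
\begin{align*}
    -\int_{S^2}f=\|f\|^2+O(\delta\|f\|^2),\qquad \|f_0\|_*+\|f_1\|_*\leq C\delta\|f\|_* .
\end{align*}
Write $f=f_0+f_1+f'+f''$, where $f'\in E$ and $f''$ contains the nonsplitting degrees $j\geq3$. By Lemmas \ref{lem:uniform} and \ref{lem:positive}, the bounded form $\|\cdot\|^2+Q$ is coercive in $H^{1/2}$ on the last component. For small $\delta$, Young's inequality then gives constants $c_1,C_1>0$ with
\begin{align*}
    \Lambda(D_f)\geq c_1\|f\|_*^2-C_1\|f'\|_*^2 .
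\end{align*}

The trace free part of $M(f)$ is $M(f')$, and its largest eigenvalue is at least $c_2\|f'\|_*$ for some $c_2>0$. As $\lambda_k(D_f)$ is the largest eigenvalue of the cluster, Lemma \ref{lem:uniform} gives
\begin{align*}
    \log\frac{\lambda_k(D_f)}\lambda-\Lambda(D_f)\geq\max\big\{0,\ c_2\|f'\|_*-C_2\|f\|_*^2\big\}\geq\varepsilon\big(c_2\|f'\|_*-C_2\|f\|_*^2\big)
\end{align*}
for every $\varepsilon\in(0,1]$. Fix $\varepsilon$ with $\varepsilon C_2\leq c_1/2$. Adding the last two estimates, we obtain
\begin{align*}
    \log\frac{\lambda_k(D_f)}\lambda\geq\frac{c_1}2\|f\|_*^2+\|f'\|_*\big(\varepsilon c_2-C_1\|f'\|_*\big)\geq\frac{c_1}2\|f\|_*^2
\end{align*}
once $\delta$ is small enough. This proves the stated inequality. Every sufficiently small smooth deformation of $B$ becomes such a domain $D_f$ after a translation and a dilation, so $B$ is a local minimizer.
\end{proof}

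\end{document}
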